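\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\def\R{{\mathbb R}}
\def\S{{\mathbb S}}
\def\MS{{\rm MS}}
\def\Min{{\rm Min}}
\def\rk{{\rm rank}}
\newcommand{\claim}[1]{\vspace{1 mm}\noindent Claim #1:}

\begin{document}

\title{The Kakimizu complex is not CAT(0)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schultens showed that a Kakimizu complex of dimension at most two is
nonpositively curved. We show that this fails in all higher dimensions.
For every $d \geq 3$ there is a knot of genus four whose Kakimizu complex has
dimension $d$ and is not CAT(0), whatever common shape its maximal simplices
are given. For links we need no assumption on shapes. The Kakimizu complexes of
certain torus links carry no polyhedral CAT(0) metric that is invariant under
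the symmetries of the link.
\end{abstract}

\vspace{2 mm}

The Kakimizu complex $\MS(K)$ of a knot $K$, introduced in \cite{K}, records
the minimal genus Seifert surfaces of $K$ and which of them can be made
disjoint. M. Scharlemann and A. Thompson \cite{ST} proved that it is connected.
J. Schultens \cite{S} proved that it is simply connected and then established
contractibility in dimension two by a curvature argument. In that dimension the
link of a vertex has no cycle of length less than six, so equilateral triangles
make the complex CAT(0). In \cite[Section 7]{S} she left open whether
nonpositive curvature persists in higher dimensions.

Later work has established many of the properties that a CAT(0) metric would
explain. P. Przytycki and Schultens \cite{PS} showed, for knots and for links,
that the complex is contractible, that finite groups of symmetries have fixed
points and that nonempty fixed sets are contractible. T. Haettel \cite{H} put a
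non-Euclidean norm on the simplices of $\MS(K)$ for which there is a unique
convex geodesic bicombing. J. Johnson, R. Pelayo and R. Wilson \cite{JPW} showed
that $\MS(K)$ is quasi-isometric to a Euclidean space. I. Agol and Y. Zhang
\cite{AZ} showed that all its maximal simplices have the same dimension.
Recently G. Pan, C. You, J. Zhou and Y. Chen \cite{PYZC} proved contractibility
for the complex of all incompressible Seifert surfaces.

Here we answer the curvature question in the negative. Theorem \ref{knots}
provides, in each dimension $d \geq 3$, a knot whose Kakimizu complex is not
CAT(0) for any uniform choice of Euclidean or hyperbolic simplices. By
Schultens' theorem, the bound on $d$ is sharp. Theorem \ref{links} concerns the
$(2k,2k)$ torus link, $k \geq 4$, with half of its components reversed. Its
Kakimizu complex has no invariant polyhedral CAT(0) metric at all, even after
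subdivision. Thus the theorems of \cite{PS} cannot be obtained from such a
metric. Our examples contain essential tori, and we do not decide the question
for hyperbolic knots. See Section \ref{remarks}.

Both theorems come from one configuration. Three modifications of a Seifert
surface are arranged in a ring. Any two of them can be performed together.
Performing all three would close up a null-homologous torus, and discarding
that torus carries the surface across everything inside it. The single and
double modifications form a hexagon, which is a closed geodesic of length less
than $2\pi$.

Such hexagons are instances of the short spindles of T. Brady and J. McCammond
\cite{BM}, who found them in the noncrossing partition lattices of types $D_4$
and $F_4$. Our knots use annuli in a companion, as do the locally infinite
Kakimizu complexes of J. Banks \cite{Ba}. Kakimizu complexes of Seifert fibered
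spaces are studied through the base surface in \cite{S2}. The idea of
constraining a CAT(0) action by homomorphisms defined on centralizers of Dehn
twists is due to M. Kapovich and B. Leeb \cite{KL}, see also \cite{Br2}. The use
of dimension to control minimal sets goes back at least to N. Brady and J. Crisp
\cite{BC}.

Section \ref{prelim} defines the complexes and the metrics under consideration.
Section \ref{facts} collects what we need about CAT(0) spaces. In Section
\ref{family} we construct the knots and determine the link of a vertex, and in
Section \ref{uniform} we prove Theorem \ref{knots}. Section \ref{torus} contains
the key lemmas on torus links, and Section \ref{invariant} the proof of Theorem
\ref{links}. Section \ref{remarks} describes what remains open.

\section{Preliminaries} \label{prelim}

Let $L$ be an oriented non-split link in $\S^3$ with exterior $E(L)$. A {\em
spanning surface} is a properly embedded oriented surface in $E(L)$, without
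closed components, that meets each boundary torus in one longitude oriented
like $L$.

\begin{defn}
The {\em Kakimizu complex} $\MS(L)$ is the flag complex whose vertices are the
isotopy classes of spanning surfaces of maximal Euler characteristic. Two
vertices span an edge if they have disjoint representatives $S, S'$ such that
$S - S'$ is the oriented frontier of a submanifold of $E(L)$.
\end{defn}

The last condition says that the two vertices have Kakimizu distance one. This
is the form that the definition takes for links in \cite{PS}. For a knot $K$ the
condition follows from disjointness, and the vertices of any simplex have
simultaneously disjoint representatives \cite[Section 4]{S}. These
representatives follow one another around a meridian, which gives the vertices
of the simplex a cyclic order. See \cite[Section 9.7]{H}. By \cite{AZ}, all
maximal simplices of $\MS(K)$ have the same dimension.

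\begin{defn}
A {\em polyhedral metric} on $\MS(L)$ is the structure of a piecewise Euclidean
or piecewise hyperbolic complex, with finitely many shapes of cells, on some
subdivision. It is {\em invariant} if this structure is preserved by all
homeomorphisms of $(\S^3, L)$ that preserve the orientations of $\S^3$ and of
$L$.

For a knot, a polyhedral metric is {\em uniform} if it involves no subdivision
and every bijection between the vertex sets of two maximal simplices (possibly
equal) that preserves the cyclic order extends to an isometry.
\end{defn}

Equilateral simplices give a uniform metric. Another choice is the {\em
standard simplex} of dimension $N-1$, the chamber of the Euclidean Coxeter group
of type $\tilde A_{N-1}$. Its vertices, in cyclic order, are $\omega_0 = 0,
\omega_1, \dots, \omega_{N-1}$, where $\omega_r$ is the orthogonal projection of
$e_1 + \dots + e_r \in \R^N$ to the hyperplane $\sum x_i = 0$. Thus
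\begin{equation} \label{omega}
\omega_r \cdot \omega_s = \frac{r(N-s)}{N} \qquad (r \leq s).
\end{equation}
For $N \geq 4$ its dihedral angles are $\pi/3$ between cyclically consecutive
facets and $\pi/2$ otherwise. For $N = 3$ it is an equilateral triangle.

\section{Some facts about CAT(0) complexes} \label{facts}

In this section $X$ is a countable complex with a polyhedral metric that is
CAT(0). It is complete. Parts (a) to (c) of the next theorem are in
\cite[Chapters II.1, II.5 and II.9]{BH}, and part (d) is the main theorem of
\cite{Br1}.

\begin{thm} \label{standard}
(a) The link of every cell of $X$ is CAT(1).

(b) The boundary at infinity of a complete CAT(0) space is CAT(1) in the angular
metric.

(c) In a CAT(1) space, points at distance less than $\pi$ are joined by a unique
geodesic, and every closed local geodesic has length at least $2\pi$.

(d) Every cellular isometry of $X$ is semisimple: it has a fixed point or it
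translates along an axis.
\end{thm}

We write $|g|$ for the translation length of an isometry $g$ and $\Min(g)$ for
the set of points that $g$ moves by exactly $|g|$.

\begin{lem} \label{commute}
Let $g_1, \dots, g_q$ be commuting cellular isometries of $X$. Then $\bigcap
\Min(g_i)$ is nonempty, closed and convex, and it splits as $Y \times \R^r$. Each
$g_i$ acts trivially on $Y$ and by a translation $v(g_i)$ on $\R^r$, and the
$v(g_i)$ span $\R^r$. A cellular isometry that commutes with all the $g_i$
preserves this splitting, is semisimple on $Y$ and acts on $\R^r$ by a
translation.
\end{lem}

\begin{proof}
This follows by induction on $q$ from Theorem \ref{standard}(d) and
\cite[II.6.2, II.6.8, II.6.9]{BH}. The action on $\R^r$ in the last statement is
by a translation because it commutes with a spanning set of translations.
\end{proof}

For commuting cellular isometries $g, h$, set
\[ \langle g, h \rangle = v(g) \cdot v(h) = \tfrac{1}{2}(|gh|^2 - |g|^2 - |h|^2). \]
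This is symmetric, and it vanishes if $g$ or $h$ has a fixed point. If $|g| > 0$,
it equals $|g|$ times the signed translation of $h$ along the $\R$ factor of
$\Min(g)$. Hence {\em $h \mapsto \langle g, h \rangle$ is a homomorphism on the
centralizer of $g$}.

\begin{lem} \label{tree}
Suppose that a convex subset $Y \times \R^r$ of $X$ lies in a subcomplex of
dimension at most $r+1$. Then $Y$ is an $\R$-tree.
\end{lem}

\begin{proof}
A small ball about a point of $X$ is a cone over the link of that point. So two
geodesics of $Y$ that leave a point $y$ at angle $0$ share an initial segment.
If they leave at an angle strictly between $0$ and $\pi$, then their initial
segments span a 2-dimensional sector, which lies in $Y$ by convexity. The product
of this sector with $\R^r$ has Hausdorff dimension $r+2$, so it is not covered by
countably many cells of dimension at most $r+1$. Therefore two geodesics issuing
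from a point of $Y$ either start out together or fit together into a geodesic.
It follows that every geodesic triangle in $Y$ is a tripod.
\end{proof}

\section{A family of knots} \label{family}

Fix $n \geq 2$ and $m \geq 0$, and set $N = n - 1 + m$. Let $\Sigma$ be a disk
with $m$ holes. Divide its outer boundary into $4n$ arcs by repeating $n$ times
the pattern: {\em top side, corner, bottom side, corner}. Let $V$ be obtained
from $\Sigma \times \S^1$ by gluing a figure eight knot exterior to the torus
over each hole, with its meridian glued to the fiber. Then $V$ is the exterior of
a connected sum of $m$ figure eight knots, and the fibers are its meridians. Let
${\cal A} \subset \partial V$ be the union of the $2n$ annuli over the corners.

\begin{lem} \label{construct}
There is a knot $K = K_{n,m}$ of genus $n+1$, with a minimal genus Seifert
surface $R$, such that $E(K)$ cut along $R$ is
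\[ M = V \cup_{\cal A} (Q \times I). \]
Here $Q$ is a connected surface with $2n+1$ boundary components. One annulus of
$\partial Q \times I$ lies in $\partial E(K)$ and the others are glued to ${\cal
A}$. One copy $R_+$ of $R$ consists of $Q \times \{1\}$ and the annuli over the
top sides. The other copy $R_-$ consists of $Q \times \{0\}$ and the annuli over
the bottom sides.
\end{lem}

\begin{proof}
Let $F$ be the boundary connected sum of a positive and a negative Hopf band. It
is a pair of pants and a fiber surface, so the exterior of $\partial F$ cut along
$F$ is $F \times I$. Let $c \subset F$ be parallel to the boundary component that
runs over both bands. Then $c$ is unknotted and its surface framing is $1 - 1 =
0$. (It is a twisting curve in the sense of Stallings \cite{St}.) Move $c$ to the
middle level of $F \times I$. It has linking number $0$ with one component of
$\partial F$ and $\pm 1$ with the other two.

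Let $V_0$ be the product of $I$ with an annular neighborhood of $c$ in $F$. Its
boundary consists of four annuli whose cores are preferred longitudes of $c$. The
rest of $F \times I$ is $Q_0 \times I$, and each component of $Q_0$ contains a
component of $\partial F$.

Pass to the $n$-fold cyclic cover of $\S^3$ branched over $c$, which is again
$\S^3$. By the linking numbers above, the preimage $F_1$ of $F$ is connected and
has $n+2$ boundary components. Also $\chi(F_1) = -n$. The exterior of $\partial
F_1$ cut along $F_1$ is $V_1 \cup (Q_1 \times I)$, where $Q_1$ covers $Q_0$ and
$V_1$ is an unknotted solid torus. The boundary of $V_1$ is divided into $4n$
annuli, in the required pattern, whose cores are preferred longitudes. These
cores bound meridian disks in the solid torus complementary to $V_1$. We may
therefore replace $V_1$ by $V$, gluing fibers to these cores, and the ambient
manifold is still $\S^3$.

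Now plumb $n+1$ Hopf bands onto $F_1$, each along an arc that joins two different
boundary components. The result $R$ has connected boundary $K$ and genus $n+1$.
Each plumbing changes the complementary sutured manifold by the inverse of a
product disk decomposition \cite{G2}, that is, it attaches a 1-handle to $Q_1$
along its boundary on the link. Call the resulting surface $Q$. Every component
of $Q$ has boundary on $K$, so $Q$ is connected.

Finally, $V$ is a taut sutured manifold, since it is irreducible and the annuli
over the sides are incompressible. The product $Q \times I$ is taut too. Since
${\cal A}$ consists of product annuli, $M$ is taut by \cite[Lemma 3.12]{G1}.
Hence $R$ has minimal genus.
\end{proof}

A {\em system} $\sigma$ is a set of $n$ disjoint arcs in $\Sigma$ with one
endpoint in each corner. Isotopies of systems keep the endpoints in the corners.
Each component of $\Sigma \backslash \sigma$ meets only top sides or only bottom
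sides. Let $x(\sigma)$ be the closure of the union of the components of the first
kind, and set
\[ \rk(\sigma) = n - \chi(x(\sigma)). \]
The two {\em trivial} systems are parallel to the top sides and to the bottom
sides. They have ranks $0$ and $N$. A {\em chain} is a set of disjoint,
nontrivial, pairwise non-isotopic systems whose regions $x(\sigma)$ are nested.

\begin{lem} \label{rank}
The systems in a chain have distinct ranks between $1$ and $N-1$, increasing with
$x(\sigma)$. Every chain extends to one in which all these ranks occur.
\end{lem}

\begin{proof}
Let $\sigma, \sigma'$ be disjoint systems, possibly trivial, with $x(\sigma)
\subset x(\sigma')$. A component $Z$ of the region between them is a disk with $j
\geq 0$ holes whose boundary contains $i \geq 1$ arcs of each system. It
contributes $i - 1 + j$ to $\rk(\sigma') - \rk(\sigma)$. This is zero only if $Z$
is a strip between parallel arcs, which proves the first statement. If the
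contribution is positive, enlarge $x(\sigma)$ inside $Z$ by a band joining two
arcs of $\sigma$ or by a finger that contains one hole. This gives a system
between $\sigma$ and $\sigma'$ of rank $\rk(\sigma) + 1$, which proves the second
statement.
\end{proof}

Each system gives a surface
\[ S_\sigma = (Q \times \{\tfrac12\}) \cup (\sigma \times \S^1) \subset M. \]
It is connected, it separates $R_+$ from $R_-$, and $\chi(S_\sigma) = \chi(Q) =
\chi(R)$. So it is a minimal genus Seifert surface.

\begin{lem} \label{vertexlink}
The map $\sigma \mapsto S_\sigma$ identifies the isotopy classes of chains with
the simplices of the link $\Lambda$ of $[R]$ in $\MS(K)$. In particular, $\MS(K)$
has dimension $N-1$.
\end{lem}

\begin{proof}
A chain gives disjoint surfaces. Conversely, a simplex of $\Lambda$ is
represented by disjoint surfaces in $M$. The lemma follows from the three claims
below, together with Lemma \ref{rank} and \cite{AZ}. Isotopies in $M$ keep the
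boundary in the annulus $M \cap \partial E(K)$.

\claim{1} Disjoint minimal genus Seifert surfaces in $M$ can be isotoped
simultaneously so that each is a copy of $Q$ together with the annuli over a
system, and the regions of these systems are nested.

\vspace{1 mm}
The surfaces are incompressible and $M$ is irreducible. So we may isotope their
union to meet ${\cal A}$ only in core circles, and in as few as possible. An
incompressible surface in $Q \times I$ with boundary in $\partial Q \times I$ is
a union of horizontal copies of $Q$ and annuli parallel into $\partial Q \times
I$, see \cite[Section 3]{W}. Minimality excludes the annuli. Each of our surfaces
$S$ has one boundary curve, so it contains exactly one copy of $Q$. Thus $S \cap
V$ has $2n$ boundary curves and Euler characteristic zero. It has no disks and no
closed components, so it consists of $n$ annuli.

The figure eight knot exterior contains no essential annulus, so all these annuli
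can be isotoped into $\Sigma \times \S^1$. There they are incompressible and
bounded by fibers, hence they can be made vertical. The regions are nested
because disjoint connected surfaces that separate $R_+$ from $R_-$ are linearly
ordered.

\claim{2} If $S_\sigma$ and $S_{\sigma'}$ are isotopic in $M$, then $\sigma$ and
$\sigma'$ are isotopic.

\vspace{1 mm}
In the universal cover $\tilde M$, fix a component $\tilde \Sigma \times \R$ of
the preimage of $\Sigma \times \S^1$. Over each lifted corner $\kappa \subset
\tilde \Sigma$ lies a strip that separates $\tilde M$, and beyond it a copy of
$\tilde Q \times I$. In that copy choose a component $B_\kappa$ of the preimage
of $M \cap \partial E(K)$. The preimage of $S_\sigma$ meets each strip in a single
line. Since the strips separate, $B_\kappa$ and $B_{\kappa'}$ meet the same
component of this preimage if and only if a lifted arc of $\sigma$ joins $\kappa$
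to $\kappa'$. The first condition is invariant under isotopy in $M$. The second
determines the arcs of $\sigma$ up to homotopy, hence $\sigma$ up to isotopy.

\claim{3} If $\sigma$ is nontrivial, then $S_\sigma$ is not isotopic to $R$ in
$E(K)$. If $\sigma, \sigma'$ are nontrivial and $S_\sigma, S_{\sigma'}$ are
isotopic in $E(K)$, then they are isotopic in $M$.

\vspace{1 mm}
Two transverse isotopic incompressible Seifert surfaces with disjoint boundaries
cobound a product region, possibly pinched along curves of intersection. See
\cite[Proposition 5.4]{W} and \cite[Section 3]{PS}. If $S_\sigma$ is isotopic to
$R$, it is therefore parallel in $M$ to $R_+$ or to $R_-$, and $\sigma$ is trivial
by Claim 2.

For the second statement, isotope $S_\sigma$ and $S_{\sigma'}$ in $M$ to have
disjoint boundaries and as few curves of intersection as possible. Consider a
product region between them. It either contains $R$ or misses $R$. If it
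contained $R$, then $R$ would be horizontal in it. As $R$ has only one boundary
curve, the region would not be pinched and $R$ would be parallel to $S_\sigma$,
which we have excluded. So the region lies in $M$. By minimality it is not
pinched, and the two surfaces are parallel in $M$.
\end{proof}

Note that the cyclic order on a simplex containing $[R]$ is read off from the
ranks. For a suitable orientation of the meridian, it is $[R]$ followed by the
other vertices in order of increasing rank.

\section{Uniform metrics are not CAT(0)} \label{uniform}

\begin{thm} \label{knots}
For every $d \geq 3$ there is a knot $K$ of genus four such that $\MS(K)$ has
dimension $d$ and no uniform metric on $\MS(K)$ is CAT(0).
\end{thm}

\begin{proof}
Let $K = K_{3,d-1}$, so that $N = d+1$. Suppose that a uniform metric on $\MS(K)$
is CAT(0), and let $\Delta$ be the shape of its maximal simplices. Number the
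vertices of $\Delta$ by $0, \dots, d$ in cyclic order. Let $\theta_{ij}$ be the
dihedral angle between the facets opposite to $i$ and $j$. It depends only on $j
- i$ modulo $N$.

\claim{1} Up to scale, $\Delta$ is the standard simplex.

\vspace{1 mm}
Choose $N$ disjoint arcs in $\Sigma$ that start on the first top side and end on
the other two top sides and on the $d-1$ holes. For each subset of these arcs,
take a regular neighborhood of the union of the top sides, the chosen arcs and
the holes they reach. This is the region of a system whose rank is the size of
the subset. Different subsets give different systems. Hence $\Lambda$ contains
the complex of chains of proper nonempty subsets of a set with $N$ elements.

Take a maximal chain of subsets, delete the members of sizes $i < j$ and add the
vertex $[R]$. The link of the resulting simplex is a graph all of whose edges
have length $\theta_{ij}$. It contains a cycle with six edges if $j = i+1$, and a
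cycle with four edges otherwise. By Theorem \ref{standard} and the cyclic
symmetry, $\theta_{ij} \geq \pi/3$ for cyclically consecutive $i, j$, and
$\theta_{ij} \geq \pi/2$ for all other pairs. So the sum $\nu$ of the outward unit
normals to the facets of $\Delta$ satisfies
\[ \nu \cdot \nu = N \Big(1 - \sum_{j \neq 0} \cos \theta_{0j} \Big) \geq 0, \]
with equality only if all the angles are standard.

The vector $\nu$ is invariant under the cyclic symmetry of $\Delta$. If $\Delta$
is Euclidean, this gives $\nu = 0$. If $\Delta$ is hyperbolic, then in the
hyperboloid model $\nu$ is a nonzero multiple of the center of $\Delta$, so $\nu
\cdot \nu < 0$, which is impossible. Thus $\Delta$ is Euclidean and has the
standard angles. This proves Claim 1.

\vspace{1 mm}
Let $h \subset \Sigma$ be a simple closed curve that surrounds all the holes.

\claim{2} The vertices of $\Lambda$ given by systems disjoint from $h$ span a
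graph $\Gamma$, and every embedded cycle in $\Gamma$ is a local geodesic of
$\Lambda$.

\vspace{1 mm}
A chain of such systems can be isotoped off $h$. It is then a chain in the disk
with the single hole bounded by $h$. By Lemma \ref{rank} for $n = 3$ and $m = 1$,
it has at most two members. So $\Gamma$ is a graph.

Let $t$ be the Dehn twist of $\Sigma$ along $h$. Then $t \times {\rm id}$ extends
by the identity to a homeomorphism of $E(K)$ that fixes $R$. It acts on $\Lambda$
preserving ranks, hence isometrically, and it fixes pointwise any simplex that it
preserves. A system is fixed by $t$ if and only if it can be isotoped off $h$. So
$\Gamma$ is the fixed set of an isometry of the CAT(1) space $\Lambda$. The unique
geodesic between two points of $\Gamma$ at distance less than $\pi$ therefore lies
in $\Gamma$. This proves Claim 2.

\vspace{1 mm}
Now choose disjoint arcs $e_1, e_2, e_3$ outside $h$ that join the three pairs of
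top sides and, together with the top sides, form a ring around $h$. A regular
neighborhood of the top sides and $e_i$ is the region of a system $a_i$ of rank
$1$. A regular neighborhood of the top sides and the two arcs other than $e_i$ is
the region of a system $b_i$ of rank $2$. The $a_i$ are distinct because they join
different top sides. The $b_i$ are distinct because they leave the holes adjacent
to different bottom sides. So
\[ a_1, \; b_3, \; a_2, \; b_1, \; a_3, \; b_2 \]
is an embedded hexagon in $\Gamma$. By Claim 1 and (\ref{omega}), each of its edges
has length $\theta$, where
\[ \cos \theta = \frac{\omega_1 \cdot \omega_2}{|\omega_1| |\omega_2|}
= \sqrt{\frac{N-2}{2(N-1)}} > \frac12, \]
since $N \geq 4$. By Claim 2 the hexagon is a closed local geodesic in $\Lambda$ of
length $6\theta < 2\pi$. This contradicts Theorem \ref{standard}.
\end{proof}

\section{Key lemmas on torus links} \label{torus}

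In Theorem \ref{knots} the shape of the simplices was pinned down by uniformity.
For the links considered next, the relations among Dehn twists will pin down the
angles at infinity, whatever the shapes.

Fix $k \geq 4$ and set $N = 2k-2$. Choose $2k$ points in $\S^2$, and call $k$ of
them positive and $k$ negative. Let $L_k$ be their preimage under the Hopf
fibration, with the fibers over the negative points reversed. As an unoriented
link, $L_k$ is the $(2k,2k)$ torus link. Let $P$ be the sphere punctured at the
$2k$ points, with a complete hyperbolic metric. Its area is $2\pi N$. Let $G$ be
the group of orientation preserving mapping classes of $P$ that preserve the signs
of the punctures. A {\em matching} is a set of $k$ disjoint arcs in $P$ that pair
the positive punctures with the negative ones. We orient the arcs from positive to
negative.

\begin{lem} \label{matchings}
The vertices of $\MS(L_k)$ correspond to the isotopy classes of matchings. The
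resulting action of $G$ on $\MS(L_k)$ is induced by homeomorphisms of $(\S^3,
L_k)$ that preserve orientations. If two matchings $\mu, \mu'$ are adjacent, then
their geodesic representatives do not cross, and $\mu - \mu'$ is the oriented
boundary of a union of components of $P \backslash (\mu \cup \mu')$.
\end{lem}

\begin{proof}
The exterior of $L_k$ is the product of a compact core of $P$ with $\S^1$. A fiber
has linking number $k - k = 0$ with $L_k$, so spanning surfaces are bounded by
fibers. Fibers are essential, so a spanning surface has no disk components. The
maximal Euler characteristic is thus zero, and it is attained exactly by unions of
$k$ annuli. These annuli are essential and bounded by fibers, hence they can be
made vertical, and they then lie over a matching. Projecting to $P$ shows that
isotopic surfaces give homotopic, hence isotopic, matchings.

Two disjoint surfaces of this kind can be made vertical simultaneously. If they
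cobound a submanifold, then the two matchings cobound a subsurface. Straightening
the arcs only collapses the strips between parallel arcs. This gives the last
statement.

An element of $G$ is represented by a homeomorphism of $\S^2$ that is isotopic to
the identity once the punctures are forgotten. Lifting the isotopy gives the
required fiber preserving homeomorphism of $\S^3$.
\end{proof}

By a {\em disk} we now mean a closed disk $D \subset \S^2$ whose boundary lies in
$P$ and has at least two punctures on each side. If $D$ contains $a$ positive and
$b$ negative punctures, set
\[ \rho(D) = a - b, \qquad n(D) = a + b - 1. \]
The complementary disk $D^c$ has $\rho(D^c) = -\rho(D)$ and $n(D^c) = N - n(D)$.
Let $T_D = T_{D^c} \in G$ be the Dehn twist along $\partial D$.

\begin{lem} \label{fixed}
(a) $T_D$ fixes a point of $\MS(L_k)$ if and only if $\rho(D) = 0$.

(b) Let $W \subset P$ be an essential four-holed sphere, at least one of whose
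holes is a puncture. If $\partial D$ and $\partial D'$ are distinct essential
nonperipheral curves in $W$, then $T_{D'}^{-1} T_D$ fixes no point of $\MS(L_k)$.

(c) If $H$ is a disk with one puncture of each sign, then the fixed set of $T_H$
lies in a subcomplex of dimension at most $N-2$.
\end{lem}

\begin{proof}
An element of $G$ that fixes a point permutes the vertices of the smallest simplex
containing that point. So some power of it fixes each of these matchings.

A nonzero power of $T_D$ fixes a matching if and only if the matching can be
isotoped off $\partial D$. Such a matching exists if and only if $\rho(D) = 0$.
This proves (a).

In (b) the two curves fill $W$, so $T_{D'}^{-1} T_D$ is pseudo-Anosov on $W$, see
\cite[Chapter 14]{FM}. Every matching meets $W$ in at least one essential arc,
namely the one that leaves the puncture. A pseudo-Anosov map has no periodic
essential arc, so no power fixes a matching.

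For (c), we must show that a simplex $\mu_0, \dots, \mu_q$ of matchings disjoint
from $\partial H$ has $q \leq N-2$. Make all the arcs and $\partial H$ geodesic. By
Lemma \ref{matchings} no two of the arcs cross, and for $i \geq 1$ the cycle $\mu_i
- \mu_0$ bounds a region $x_i$ that is neither empty nor all of $P$. The difference
of the characteristic functions of $x_i$ and $x_j$ has boundary $\mu_i - \mu_j$.
Since $\mu_i$ and $\mu_j$ are adjacent, this difference takes only two consecutive
values. So the regions $x_i$ are strictly nested, and $P \backslash \bigcup \mu_i$
has at least $q+1$ components.

A component $Z$ with $v$ ideal vertices has area $\pi v - 2\pi\chi(Z)$. The ideal
vertices along each of its boundary circuits alternate in sign, so $v$ is even and
the area is at least $2\pi$. The component that contains $\partial H$ has boundary
circuits on both sides of $\partial H$. For it $v \geq 4$ and $\chi(Z) \leq 0$, so
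its area is at least $4\pi$. Comparing with the area of $P$ gives $q + 2 \leq N$.
\end{proof}

\begin{lem} \label{lantern}
Suppose that $\MS(L_k)$ has an invariant polyhedral CAT(0) metric. Let $O$ be a
disk with $\rho(O) \neq 0$. Then there is a constant $c > 0$ such that
\[ \langle T_D, T_{D'} \rangle = c\, \rho(D) \rho(D')\, n(D) \big(N - n(D')\big) \]
for all disks $D \subset D'$ with $\rho(D), \rho(D') \neq 0$ such that $D'$
contains $O$ or is contained in $O$. The case $D = D'$ is included.
\end{lem}

\begin{proof}
By Lemma \ref{matchings}, the group $G$ acts by cellular isometries.

\claim{1} For every disk $D'$ there is a number $\lambda(D')$ such that $\langle
T_{D'}, T_D \rangle = \lambda(D') \rho(D) n(D)$ for all disks $D \subset D'$.

\vspace{1 mm}
The elements of $G$ supported in $D'$ commute with $T_{D'}$. So $\langle T_{D'},
\cdot \rangle$ is a homomorphism on the group they form. In this group, the twists
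around two positive punctures are all conjugate. Let $t_+$ be the value of the
homomorphism on them, and define $t_-$ likewise. By Lemma \ref{fixed}(a), its value
on a twist around two punctures of opposite signs is zero.

The full twist in a pure braid group is a product of twists around pairs of
punctures, with one factor for each pair. So if $D$ contains $a$ positive and $b$
negative punctures, then
\[ \langle T_{D'}, T_D \rangle = \binom{a}{2} t_+ + \binom{b}{2} t_-. \]
If $D'$ contains two punctures of each sign, take $a = b = 2$. Then Lemma
\ref{fixed}(a) gives $t_+ + t_- = 0$. Otherwise one of $t_+, t_-$ never occurs, and
we define it to be the negative of the other. Claim 1 now follows from
\[ \binom{a}{2} - \binom{b}{2} = \frac12 (a-b)(a+b-1). \]

\vspace{1 mm}
Let $D \subset D'$ be any disks with $\rho(D), \rho(D') \neq 0$. Apply Claim 1 to
$D \subset D'$ and to $(D')^c \subset D^c$. This gives
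\[ \frac{\langle T_D, T_{D'} \rangle}{\rho(D) \rho(D')\, n(D) (N - n(D'))}
= \frac{\lambda(D')}{\rho(D') (N - n(D'))}
= \frac{-\lambda(D^c)}{\rho(D) n(D)}. \]
Call the middle term $c(D')$. The last term does not involve $D'$, so by the case
$D' = D$ it equals $c(D)$. Thus $c$ takes the same value on nested disks, and the
lemma holds with $c = c(O)$. This number is positive because $\langle T_O, T_O
\rangle = |T_O|^2 > 0$, by Lemma \ref{fixed}(a) and Theorem \ref{standard}(d).
\end{proof}

\section{A Kakimizu complex with no invariant CAT(0) metric} \label{invariant}

\begin{thm} \label{links}
For $k \geq 4$, the Kakimizu complex of $L_k$ has no invariant polyhedral CAT(0)
metric.
\end{thm}

\begin{proof}
Suppose that it has one. Let $H$ be a disk with one puncture of each sign. Join
three other positive punctures by arcs $e_1, e_2, e_3$ that form a triangle around
$H$ and enclose no further punctures. Let $A_i$ be a thin disk around $e_i$. Let
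$B_i$ be a slightly thicker disk around the union of the two arcs other than $e_i$.
Let $O_4$ be a disk that contains all of these disks and $H$, and no further
punctures. Then
\[ (\rho, n) = (2,1), \; (3,2), \; (3,4) \quad \text{for} \quad A_i, \; B_i, \; O_4,
\ \text{respectively}. \]
The curves $\partial B_i$ are pairwise non-isotopic, since a disk that contains the
whole triangle but not $H$ must contain all the punctures outside $O_4$. Consider
the cyclic sequence
\begin{equation} \label{hexagon}
A_1, \; B_3, \; A_2, \; B_1, \; A_3, \; B_2.
\end{equation}
Consecutive disks in it are nested, so their twists commute.

Extend $O_4$ to disks $O_4 \subset O_5 \subset \dots \subset O_{N-1}$ by adding one
puncture at a time, the positive ones first. Then $n(O_j) = j$. The last disk omits
exactly two punctures, both negative, so $\rho(O_j) > 0$ for all $j$.

For each of the disks $D = A_i, B_i, O_j$, set $u(D) = v(T_D)/\rho(D)$. Rescale the
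metric so that $c = 1$ in Lemma \ref{lantern}, applied with $O = O_4$. Then
\begin{equation} \label{gram}
u(D) \cdot u(D') = n(D) (N - n(D')) \qquad (D \subset D').
\end{equation}
Comparison with (\ref{omega}) shows that the vectors $u(O_j)$ are linearly
independent. Also $v(T_H) = 0$. So Lemma \ref{commute} gives
\[ \Min(T_H) \cap \bigcap_{j=4}^{N-1} \Min(T_{O_j}) = Z \times \R^{N-4}, \]
where $Z$ is a complete CAT(0) space. The six twists given by (\ref{hexagon})
commute with $T_H$ and the $T_{O_j}$, so they act on $Z$.

\claim{1} Each of the six twists translates along an axis in $Z$. Two consecutive
twists act on a flat plane of $Z$ by translations whose directions make the angle
$\theta = \arccos(1/\sqrt3)$.

\vspace{1 mm}
Apply Lemma \ref{commute} with two consecutive twists added to the family. The
translation by which $T_D$ acts in $Z$ is the component of $v(T_D)$ orthogonal to
all the $u(O_j)$. By (\ref{gram}), this component is $\rho(D)$ times
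\[ w(D) = u(D) - \frac{n(D)}{4}\, u(O_4). \]
For nested disks $D \subset D'$ in (\ref{hexagon}), equation (\ref{gram}) gives
\[ w(D) \cdot w(D') = \frac{N}{4}\, n(D) (4 - n(D')). \]
So for $A \subset B$ the numbers $|w(A)|^2$, $w(A) \cdot w(B)$ and $|w(B)|^2$ are
positive and in the ratio $3 : 2 : 4$. Since $\rho(A)$ and $\rho(B)$ are positive,
Claim 1 follows.

\vspace{1 mm}
Let $\xi(D)$ be the attracting point of $T_D$ in the boundary at infinity of $Z$. By
Claim 1, the points given by consecutive disks are joined by a unique geodesic of
length $\theta$.

\claim{2} These six geodesics form a closed local geodesic.

\vspace{1 mm}
Let $D$ be a disk in (\ref{hexagon}), and let $D', D''$ be its two neighbors. The
minimal set of $T_D$ in $Z$ splits as $Y \times \R$, where $\xi(D)$ is the positive
end of $\R$. The convex set $Y \times \R \times \R^{N-4}$ lies in the fixed set of
$T_H$. By Lemma \ref{fixed}(c) and Lemma \ref{tree}, $Y$ is an $\R$-tree.

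The disks $D'$ and $D''$ have the same values of $\rho$ and $n$. By (\ref{gram}),
$T_{D'}$ and $T_{D''}$ therefore act on $\R \times \R^{N-4}$ by the same translation,
and they have the same translation length on $Y$. This length is positive because
$0 < \theta < \pi$. Let $\eta', \eta''$ be their attracting ends in $Y$.

Suppose that $\eta' = \eta''$. Then the two axes share a ray, along which the two
twists agree. So $T_{D''}^{-1} T_{D'}$ fixes a point of $\MS(L_k)$. But $\partial D'$
and $\partial D''$ are distinct essential nonperipheral curves in a four-holed sphere
$W$ that has a puncture among its holes. Indeed, if $D = B_i$ we take $W = D \cap P$,
and if $D = A_i$ we take $W = (O_4 \cap P) \backslash (D \cup H)$. This contradicts
Lemma \ref{fixed}(b).

Hence $\eta' \neq \eta''$, and these two ends are joined by a line $\ell \subset Y$.
The boundary of the flat plane $\ell \times \R$ is an isometrically embedded circle
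of length $2\pi$ in the boundary of $Z$. It contains $\xi(D)$, and it contains
$\xi(D')$ and $\xi(D'')$ at distance $\theta$ on opposite sides of $\xi(D)$. So our
loop is locally geodesic at $\xi(D)$. This proves Claim 2.

\vspace{1 mm}
The loop has length $6 \arccos(1/\sqrt3) < 2\pi$. This contradicts parts (b) and (c)
of Theorem \ref{standard}.
\end{proof}

\section{Further remarks} \label{remarks}

Theorem \ref{knots} is weaker than Theorem \ref{links} in one respect. It does not
exclude a CAT(0) metric on the Kakimizu complex of a knot in which different maximal
simplices have different shapes. The proof of Theorem \ref{links} uses that the link
has many components, and we do not know whether every knot admits such a metric.

The hexagon in Section \ref{uniform} is short because its ring surrounds at least two
holes. When $m = 1$ the complex has dimension two, and the same formula gives length
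exactly $2\pi$, in agreement with \cite{S}. A ring around two or more holes gives an
essential torus. So our obstruction says nothing about hyperbolic knots, and for them
the question remains open.

Removing the holes does not make the question easy. For $m = 0$, the systems in
$\Sigma$ correspond to the noncrossing partitions of the $n$ top sides. With standard
simplices, Lemma \ref{vertexlink} then identifies the link of $[R]$ in
$\MS(K_{n,0})$ with the diagonal link of the noncrossing partition lattice. Brady and
McCammond conjecture that this space is CAT(1), and they show that this would make
the braid group on $n$ strands a CAT(0) group \cite{BM}. The conjecture is proved for
$n \leq 7$ in \cite{BM}, \cite{HKS} and \cite{J}. Any positive theorem for standard
simplices that covers the knots $K_{n,0}$ would prove it for all $n$.

\end{document}
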